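\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thurstonthm}{Thurston's Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sh}{\mathsf h}
\newcommand{\sv}{\mathsf v}

\begin{document}

\title[Equivalence to a rational map is PSPACE-hard]{Thurston equivalence to a rational map is PSPACE-hard}
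\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is PSPACE-hard to decide whether a piecewise linear Thurston map is equivalent to a rational map. We also construct obstructed Thurston maps all of whose obstructions have doubly exponential length.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that Thurston's characterization of rational maps cannot be turned into an efficient test, unless $\mathrm P=\PSPACE$. By Thurston's theorem \cite{DH}, a postcritically finite branched covering of the sphere with hyperbolic orbifold either is equivalent to a rational map or has an obstructing multicurve. Bonnot, Braverman and Yampolsky \cite{BBY} proved that one can decide which alternative holds. Their algorithm searches for both at once and comes with no bound on its running time. Decidability was later extended to the equivalence of two arbitrary maps \cite{SY,BD,RSY}.

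The analogous question for a surface homeomorphism is whether it has a reducing multicurve. This can be decided in polynomial time \cite{BW}, even when the surface is part of the input \cite{Baroni}, so one could hope for the same here. Floyd, Parry and Pilgrim \cite{FPP} bounded the obstructions of nearly Euclidean maps, and Belk, Lanier, Margalit and Winarski \cite{BLMW} gave an algorithm for topological polynomials which they suspected to run in polynomial time. We study the general problem of \cite{BBY}:

\medskip
\noindent
{\bf Problem: Rationality.} {\sl The input is a piecewise linear Thurston map $f$, presented as a list of affine maps on triangles with rational vertices. Is $f$ Thurston equivalent to a rational map?}

\medskip
Write $|f|$ for the number of bits in the input. We prove:

\begin{thm}\label{main}
Rationality is $\PSPACE$-hard under polynomial-time many-one reductions. This remains true for maps with hyperbolic orbifold in which every critical point eventually lands on the same fixed critical point.
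\end{thm}

In particular, neither rationality nor its failure has certificates that can be checked in polynomial time, unless $\mathrm{NP}=\PSPACE$. For the obvious certificate we get an unconditional statement.

\begin{thm}\label{long}
There are $\epsilon>0$ and obstructed piecewise linear Thurston maps $f$, with hyperbolic orbifold and with $|f|$ arbitrarily large, such that every obstruction of $f$ crosses the edges of the defining triangulation at least $2^{2^{|f|^\epsilon}}$ times.
\end{thm}

For comparison, the obstructions in the examples of \cite{FPP} have slopes of height about $n^{(\log_2 n)/2}$, for diagrams of size about $n$.

The proof borrows several ideas. Lifting Dehn twists repeatedly through a covering is the method of Bartholdi and Nekrashevych \cite{BN}. Our building blocks are related to nearly Euclidean maps \cite{CFPP} and to the blowing up of arcs \cite{PT,BHI}. The gluing in \S\ref{sec-glue} is a variant of the folding surgery of Cui, Peng and Tan \cite{CPT}. The encoding of a formula in the Appendix follows Barrington \cite{Bar} and Cai and Furst \cite{CF}.

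\section{Thurston mappings}

\subsection{Sphere maps and obstructions}
A \emph{sphere map} $\pi:(S',A')\to(S,A)$ is an orientation-preserving branched covering between spheres with finite marked sets, such that $A$ contains $\pi(A')$ and all critical values. Pulling back complex structures gives a holomorphic map $\sigma_\pi$ from the Teichm\"uller space of $(S,A)$ to that of $(S',A')$. We have $\sigma_{\pi\circ\pi'}=\sigma_{\pi'}\circ\sigma_\pi$.

A \emph{Thurston map} $f$ is an orientation-preserving branched self-covering of $S^2$, of degree at least $2$, with finite postcritical set $P_f$. We regard it as a sphere map of $(S^2,P_f)$. Two such maps are \emph{equivalent} if $\phi_0\circ f=g\circ\phi_1$ for orientation-preserving homeomorphisms $\phi_0,\phi_1:(S^2,P_f)\to(S^2,P_g)$ that are isotopic rel $P_f$. The orbifold of $f$ is hyperbolic if $|P_f|\ge5$, and also if $|P_f|=4$ and some critical point is periodic. These are the only cases we meet.

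A simple closed curve in the complement of the marked set is \emph{essential} if each of its sides contains at least two marked points. A \emph{multicurve} $\Lambda$ is a set of disjoint, pairwise non-homotopic essential curves. Its transition matrix has entries
\[
M_{\delta'\delta}=\sum_\beta\frac1{\deg(f:\beta\to\delta)},\qquad \delta,\delta'\in\Lambda,
\]
where $\beta$ runs over the components of $f^{-1}(\delta)$ homotopic to $\delta'$. We call $\Lambda$ an \emph{obstruction} if this matrix has spectral radius at least $1$. We do not require $\Lambda$ to be invariant.

\begin{thurstonthm}[\cite{DH}; see also {\cite[Appendix B]{McM}}]
For a Thurston map $f$ with hyperbolic orbifold, the following are equivalent: $f$ is equivalent to a rational map; $f$ has no obstruction; $\sigma_f$ has a fixed point. The fixed point is unique when it exists.
\end{thurstonthm}

We also use the Berstein--Levy theorem \cite{Levy,Hub}: a Thurston map with a totally ramified fixed point, all of whose critical points are periodic, is equivalent to a polynomial.

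\subsection{Piecewise linear maps}
All piecewise linear (PL) data are rational.

\begin{rem}\label{PL}
The following operations take polynomial time: composing two PL maps, gluing PL maps along boundary curves, and building a branched covering from its monodromy permutations. So does extending a PL homeomorphism between the boundaries of two triangulated disks. For this, draw both disks with straight edges in the same convex polygon \cite{Tut} and overlay the drawings. Homeomorphisms between marked spheres or annuli are obtained by first cutting along edge paths. We use these operations without comment. They are nested only to bounded depth, so sizes stay polynomial.
\end{rem}

\section{Outline of the proof of Theorem \ref{main}}

We first construct a map of exponentially large degree with four postcritical points, given as a composition of many small maps. We then place all the factors side by side in one sphere.

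\begin{defn}
A \emph{cycle} of length $l\ge3$ consists of sphere maps
\[
\pi_i:(S_{i+1},A_{i+1})\to(S_i,A_i),\qquad i\in\ZZ/l\ZZ,
\]
and points $a_i\in A_i$ with $\pi_i(a_{i+1})=a_i$. We require that $|A_0|=4$ and $4\le|A_i|\le7$. We also require that the \emph{return map} $F=\pi_0\circ\dots\circ\pi_{l-1}$ has postcritical set $A_0$, that $F(A_0)=\{a_0\}$, and that $a_0$ is a critical point of $F$.
\end{defn}

A return map has hyperbolic orbifold. The reduction is the composition of two polynomial-time algorithms, $B_1$ and $B_2$.

\begin{prop}[Algorithm $B_1$]\label{B1}
Given a quantified Boolean formula $\cQ$ in prenex $3$-CNF, one can construct in polynomial time a PL cycle whose return map $F$ is obstructed if and only if $\cQ$ is true.

If $\cQ$ is true and has $m$ variables, then $F$ has a unique obstruction. Its intersection number with one of two fixed curves in $(S_0,A_0)$ is at least $2^{8^m}$.
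\end{prop}

\begin{prop}[Algorithm $B_2$]\label{B2}
Given a PL cycle with return map $F$, one can construct in polynomial time a PL Thurston map $f$ with $|P_f|\geq 5$ which is obstructed if and only if $F$ is. All critical points of $f$ land on the same fixed critical point.

The sphere of $f$ contains a copy of $S_0$ minus a small disk around $a_0$. Every obstruction of $f$ includes a curve which, up to homotopy, lies in this copy and is an obstruction of $F$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{long}, assuming the two propositions]
The composition of $B_1$ and $B_2$ turns $\cQ$ into a map $f$ which is equivalent to a rational map exactly when $\cQ$ is false. Deciding the truth of $\cQ$ is $\PSPACE$-complete \cite{SM}, and $\PSPACE$ is closed under complement. This proves Theorem \ref{main}.

Now take a true formula with $m$ variables and $O(m)$ clauses, so that $|f|\le m^{O(1)}$. The two fixed curves can be drawn as polygons with $m^{O(1)}$ sides. A curve that crosses the edges of the triangulation $j$ times therefore has intersection number at most $jm^{O(1)}$ with each of them. So every obstruction of $f$ has at least $2^{8^m}/m^{O(1)}$ crossings, which proves Theorem \ref{long}.
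\end{proof}

Here is the idea behind $B_1$. The Teichm\"uller space of $(S_0,A_0)$ is the upper half-plane, and $\sigma_F=T^{g_0}U^c\Phi_0$, where $T$ and $U$ are the standard parabolic maps. The map $\Phi_0$ is built from double covers branched at the ends of a very short slit. It is nearly an isometry along a long geodesic, and it satisfies exact identities
\[
\Phi_t\,T^{g_t}U^c=T^{g_{t+1}}U^c\,\Phi_{t+1}
\]
for exponentially many $t$. Thus conjugating $\sigma_F$ by $T^{g_0}U^c$, then by $T^{g_1}U^c$, and so on, runs a machine. The exponents $g_t$ decrease very slowly, and their residues modulo $5$ spell out a program for $\cQ$. When the machine stops, we have a conjugate of $\sigma_F$ for which the existence of a fixed point can be read off.

\section{Some topological preliminaries}

\subsection*{The pillow}
Let $S$ be the quotient of $\RR^2$ by the maps $z\mapsto\pm z+k$, $k\in\ZZ^2$. Its set of \emph{corners} $C$ is the image of $\frac12\ZZ^2$. Every point of $S$ has a \emph{height} $y\in[0,\frac12]$, and the part $0<y<\frac12$ is a cylinder with coordinate $x\in\RR/\ZZ$. A point $\tau$ of the upper half-plane $\HH$ gives the complex coordinate $x+\tau y$. This identifies $\HH$ with the Teichm\"uller space of $(S,C)$.

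The shears $\sh(x,y)=(x+y,y)$ and $\sv(x,y)=(x,y+x)$ have pullback maps
\[
T(\tau)=\tau+1,\qquad U(\tau)=\frac{\tau}{\tau+1}.
\]
Their squares are isotopic to the Dehn twists about the horizontal and the vertical curve. The maps $(x,y)\mapsto(x,2y)$ and $(x,y)\mapsto(2x,y)$ have pullback maps $D(\tau)=2\tau$ and $D^{-1}$, and
\begin{equation}\label{doubling}
T^{2^j}=D^jTD^{-j},\qquad U^{2^j}=D^{-j}UD^j.
\end{equation}
Multiplication by an integer $Q$, written $[Q]$, has the identity as its pullback map. Products of self-maps of $\HH$ always denote compositions.

\begin{lem}\label{horo}
Let $\sigma:\HH\to\HH$ be holomorphic, and suppose that $\sigma(\tau+g)=\sigma(\tau)+\delta g$ for some $g,\delta>0$. Then $\Im\sigma(\tau)\ge\delta\Im\tau$, and $\sigma(\tau)=\delta\tau+O(1)$ as $\Im\tau\to\infty$.
\end{lem}

\begin{proof}
As a function of $e^{2\pi i\tau/g}$, the quantity $e^{2\pi i\sigma(\tau)/(\delta g)}$ maps the punctured unit disk into itself with winding number one. So it extends with a simple zero at the origin, and the Schwarz lemma applies.
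\end{proof}

Conjugation gives the same statement at any other cusp.

\subsection*{Switches}
Fix a dyadic rational $0<s<\frac18$ and put $\kappa=1-2s$. There are two kinds of \emph{switch}. For a \emph{test} we set $\ell=s$ and $Y=0$. For a \emph{latch} we set $\ell=s/2$ and $Y=s$.

Let $\pi:\tilde S\to S$ be the double cover branched at the ends of the slit $I=\{0\}\times[0,\ell]$. The complement of $\pi^{-1}(I)$ consists of two copies of $S-I$, which we call the \emph{visible} and the \emph{hidden} sheet. Over $\ell<y<\frac12$ there are two cylinders, one in each sheet. Over $0<y<\ell$ there is one \emph{lower cylinder}, with coordinate $x\in\RR/2\ZZ$. Its half $0<x<1$ is visible and its half $1<x<2$ is hidden.

Let $L$ be the path in the visible sheet that runs horizontally from $e_1=(0,\frac12)$ to $e_2=(\frac12,\frac12)$, and then vertically to $e_3=(\frac12,Y)$. Let $L_0\subset S$ be the analogous path with $Y=0$. A \emph{state} of the switch is a point $w\in\tilde S-L$. Choose an orientation-preserving homeomorphism $m_w:\tilde S\to S$ taking $L$ to $L_0$, vertices to corresponding vertices, and $w$ to $0$. By Alexander's trick it is unique up to isotopy rel $\{w,e_1,e_2,e_3\}$. Define
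\[
\sigma_w:\HH\to\HH,\qquad \sigma_w(\tau)=\text{the class of }(m_w)_*\pi^*\tau .
\]

Suppose that $\pi(w)$ is rational and is not a corner. Let $Q\ge4$ be an even common denominator of $s/2$ and of the coordinates of $\pi(w)$. Then
\begin{equation}\label{realize}
[Q]\circ\pi\circ m_w^{-1}:(S,C)\to(S,C)
\end{equation}
is a sphere map with pullback map $\sigma_w$. It sends $C$ to $0$, it is critical at $0$, and all four corners are critical values. Factoring $Q$ into primes splits it into sphere maps between pillows with at most seven marked points. These are the corners and the successive images of $(0,\ell)$, $(\frac12,Y)$ and $\pi(w)$. The factor $\pi\circ m_w^{-1}$ has degree $2$. For hidden $w$ it can be taken PL with a bounded number of pieces.

Let $g$ be an even integer with $gs\in4\ZZ$. Then $\sh^g$ has a lift to $\tilde S$ given by $x\mapsto x+gy$ on all three cylinders. For even $c$, the shear $\sv^c$ fixes $I$ pointwise and has a lift that preserves both sheets. Both lifts fix $e_1,e_2,e_3$. We write $w'$ for the image of $w$ under the lift in question.

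\begin{lem}\label{switch}
We have $\sigma_wT^g=T^{g'}\sigma_{w'}$ in the following cases, where $y$ is the height of $w$.
\begin{itemize}
\item[(T1)] For a test with $w$ hidden and $y>s$, we have $g'=\kappa g$.
\item[(T2)] For a test with $0<y<s$, suppose that $gy=2j+\varepsilon$ with $j\in\ZZ$, and that the horizontal segment from $w$ to $w+(\varepsilon,0)$ is hidden. Then $g'=g-gs-2j$.
\item[(T3)] For a latch with $y<s$, we have $g'=\kappa g$.
\item[(T4)] For a latch with $w$ visible, $s<y<\frac12$ and $gy\in\ZZ$, we have $g'=(1-2y)g$.
\end{itemize}
We have $\sigma_wU^c=U^{c'}\sigma_{w'}$ in the following cases.
\begin{itemize}
\item[(U1)] If $w$ is hidden, then $c'=c$.
\item[(U2)] If $w=(x,y)$ is visible, $0<x\le\frac12$ and $cx\in\ZZ$, then $c'=(1-2x)c$.
\item[(U3)] If $w=(x,y)$ is visible, $0<x<\frac12$ and $0<y<y+cx<\frac12$, then $c'=c$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi$ be the lift of the shear $\sh^g$ or $\sv^c$, and put $k=m_{w'}\circ\varphi\circ m_w^{-1}$. By the definitions, $\sigma_wT^g$ (respectively $\sigma_wU^c$) equals $\sigma_k\sigma_{w'}$. So we must find the mapping class of $k$.

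This class does not change if we deform $\varphi$ through homeomorphisms fixing $e_1,e_2,e_3$, provided that the image of $w$ stays off $L$. We use such a deformation to make $\varphi$ a product of Dehn twists about disjoint curves that miss $w$. In the (T) cases the essential ones among these curves bound a disk containing the horizontal side of $L$, so $m_w$ takes them to the horizontal curve. Hence $g'$ is twice the number of turns that $\varphi$ makes along them. The (U) cases are the same, with the vertical side.

In (T1), deform $\varphi$ to the identity on the hidden disk $\{y\ge s\}$. The lower cylinder then surrounds only $e_3$, and the visible cylinder contributes $g(\frac12-s)$ turns.

In (T2), change the shearing function $gy$ near the height of $w$ so that it takes the value $2j$ there. The image of $w$ moves along the given hidden segment. The essential turns are now $(gs-2j)/2$ in the part of the lower cylinder above $w$, and $g(\frac12-s)$ in the visible cylinder.

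In (T3), the complement of the visible region $\{y>s\}$ is a disk. It contains $w$, it meets $L$ only at the boundary point $e_3$, and $\varphi$ fixes its boundary. Deforming $\varphi$ to the identity there leaves $g(\frac12-s)$ turns.

In (T4), $\varphi$ fixes the circle through $w$. Only the $g(\frac12-y)$ turns above this circle are essential.

In (U1), deform $\varphi$ to the identity on the hidden sheet, which leaves $c/2$ turns in the visible one. In (U2), $\varphi$ fixes the vertical circle through $w$, and only the $c(\frac12-x)$ turns between it and the edge $\{x=\frac12\}$ are essential. In (U3), change the shearing function so that it vanishes at $w$. The image of $w$ slides along a vertical segment that misses $L$, and all $c/2$ turns become essential.
\end{proof}

In these situations we say that the switch \emph{reads} the letter $T^g$ or $U^c$, \emph{writes} $T^{g'}$ or $U^{c'}$, and passes to the state $w'$. In a composition of switches, the one applied first reads first, and each later one reads what its predecessor writes.

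The next lemma will recognize the unobstructed outcome.

\begin{lem}\label{fixed}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $\Phi$ be a composition of $N$ switches in rational states, with $Ns<\epsilon_0$. Suppose that two consecutive latches have visible states, within distance $s$ of $(\frac38,0)$ and of $(0,\frac14)$ respectively. Suppose that all other states are hidden and have height as in {\rm(T1)}, {\rm(T2)} or {\rm(T3)}. Then $\Phi$ has a fixed point in $\HH$.
\end{lem}

\begin{proof}
We show that along any sequence of such compositions with $Ns\to0$, there is eventually a fixed point.

Let $\Theta$ be the composition of the switches before the two latches, or of those after them. For sufficiently divisible $g$ and $c$ all states are preserved. Lemma \ref{switch} then gives $\Theta T^g=T^{\delta g}\Theta$ with $\kappa^N\le\delta\le1$, and $\Theta U^c=U^c\Theta$. By Lemma \ref{horo}, for $r>0$ the point $\Theta(ir)$ lies in the disk with diameter $[0,ir]$ and has imaginary part at least $\kappa^Nr$. Since $\kappa^N\to1$, we get $\Theta(ir)\to ir$. Hence $\Theta\to\mathrm{id}$ locally uniformly.

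For $w\in S-L_0$ define $\Psi_w$ in the same way as $\sigma_w$, but with no cover and with $L=L_0$. We claim that the two latches converge to $\Psi_{(3/8,0)}$ and $\Psi_{(0,1/4)}$. Fix $\tau$, and uniformize $S$ and $\tilde S$ by the Riemann sphere, normalizing at the three nonzero corners and their visible copies. The visible sheet gives a normalized univalent map on $S-I$. As $I$ shrinks to the corner $0$, these maps converge to the identity locally uniformly on $S-\{0\}$. The path $L$ and the state therefore converge as well, which proves the claim. Thus $\Phi$ converges locally uniformly to
\[
\psi=\Psi_{(0,1/4)}\Psi_{(3/8,0)}.
\]

The reflection $(x,y)\mapsto(-x,y)$ of $S$ fixes the boundary of the square $[0,\frac12]^2$ pointwise. This boundary contains $L_0$, $0$ and both limit states, so $\psi$ preserves the imaginary axis. Counting turns as in (T4) and (U2) gives $\psi T^g=T^{g/2}\psi$ and $\psi U^c=U^{c/4}\psi$ for sufficiently divisible $g$ and $c$. By Lemma \ref{horo}, $\Im\psi(ir)<r$ for large $r$ and $\Im\psi(ir)>r$ for small $r$. So $\psi$ has a fixed point and is not the identity. By Hurwitz's theorem, $\Phi$ eventually has a fixed point too.
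\end{proof}

\section{Algorithm $B_1$: simulating a formula}

For $a\in\FF_5$ let $J(a)\in\mathrm{SL}_2(\FF_5)$ be the shear $\sh^a$ followed by $\sv$, acting on the right on vectors $\zeta=(\zeta_1,\zeta_2)\in\FF_5^2$. The following lemma is proved in the Appendix.

\begin{lem}\label{program}
Given $\cQ$ with $m$ variables, one can compute in polynomial time an integer $t_1\ge8^m$, a partition of $\ZZ$ into residue classes, and a function $a:\ZZ\to\FF_5^*$, with the following properties.
\begin{enumerate}
\item The number of classes and their moduli are polynomially bounded, and the moduli are prime to $5$.
\item The pair $(a(t),a(t+1))$ is constant on each class.
\item The second coordinate of $(1,0)J(a(1))\cdots J(a(t_1))$ is zero if and only if $\cQ$ is false.
\end{enumerate}
\end{lem}

We write $\ord$ for the $2$-adic valuation. A congruence between fractions modulo $5$ presupposes that their denominators are prime to $5$.

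\subsection{Construction of the algorithm $B_1$}\

\medskip
\noindent(I) {\bf The switches.}
Let $n$ be least with $2^n\ge t_1+5$, and put $t_2=2^n-2$. To each test we attach a residue class $b\bmod P$ and an initial vector $\zeta\in\FF_5^2$. The switches are applied in the following order.
\begin{itemize}
\item For each $0\le j<n$, a \emph{carry test} with class $2^j-1\bmod2^{j+1}$ and $\zeta=0$.
\item For each class of Lemma \ref{program}, a \emph{program test} with that class and $\zeta=0$.
\item Six more switches $\sZ,\sK,\sA,\sR,\sR',\sK'$. Here $\sZ$ is a test with class $t_2\bmod2^n$ and $\zeta=0$, and $\sA$ is a test with class $t_1\bmod2^n$ and $\zeta=(1,0)$. The other four are latches.
\end{itemize}
Let $N$ be the number of switches. Put $s=5\cdot2^{-\alpha-1}$, where $\alpha$ is least such that $100Ns$ is smaller than $\epsilon_0$ and than every $1/P$. Then $\ord\kappa=-\alpha$ and $\kappa\equiv1\pmod5$.

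\medskip
\noindent(II) {\bf The counter.}
Each test will be given a rational \emph{factor} $\nu\in(1,1+s)$. Put $\theta=1+s/2$ and define $\eta$ by $e^{-\eta}=\kappa^N\theta^2$. Then $0<2^n\eta<1$. Choose fractions $\rho_0,\dots,\rho_{n-1}$ and $u_a$, $a\in\FF_5^*$, with odd numerators and denominators, such that
\[
\rho_j\approx e^{-2^j\eta},\qquad u_a\approx1,\qquad \rho_j\equiv1,\quad u_a\equiv a\pmod5 .
\]
Here $\approx$ means a relative error less than $s/(100n)$. The $j$-th carry test, and the program test whose class contains $t$, get the factors
\[
\nu_j=\frac{\rho_j}{\rho_0\cdots\rho_{j-1}\,\kappa^N\theta},\qquad
\nu(t)=\theta\,\frac{u_{a(t+1)}}{u_{a(t)}}.
\]
Both are close enough to $\theta$ to lie in $(1,1+s)$. For $0\le t<2^n$ put
\[
\bar g_t=u_{a(t)}\prod_{j}\rho_j^{\,\mathrm{bit}_j(t)},
\]
where $\mathrm{bit}_j(t)$ is the $j$-th binary digit of $t$. Each $t\le t_2$ lies in the class of exactly one carry test. If this is the $j$-th one, then
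\begin{equation}\label{step}
\bar g_{t+1}=\kappa^N\,\nu_j\,\nu(t)\,\bar g_t .
\end{equation}
The number $t_2+1=2^n-1$ lies in the class of no carry test.

\medskip
\noindent(III) {\bf The exponents.}
Put $V=4(N+5)(\alpha+2)$. To each latch we attach a height $2^{-h}$ and an abscissa $x$, as in the table. The number $c$ is chosen in step (IV).
\[
\begin{array}{c|cccc}
 &\sK&\sR&\sR'&\sK'\\ \hline
h&V+5\alpha-1&V+3\alpha-2&V+2\alpha-2&V+\alpha-2\\
x&1/2&3/8&1/c&1/2
\end{array}
\]
Let $y'$ be the height attached to $\sR'$, and set
\[
\delta_1=\frac{\bar g_{t_1+2}}{\bar g_{t_1+1}}\cdot\frac{\frac12-2y'}{\kappa},\qquad
\delta_2=\kappa^N\nu(t_2+1).
\]
Both numbers lie in $(0,1)$, with $\ord\delta_1=3-V-\alpha$ and $\ord\delta_2=-(N+1)\alpha-2$.

Let $M_i$ be the odd part of the numerator of $1-\delta_i$. Give $\sA$ and $\sZ$ factors in $(1,1+s)$ of the form
\[
\nu_\sA=\frac{M_1p_1}{4q_1},\qquad\nu_\sZ=\frac{M_2p_2}{2q_2},
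\]
with $p_i,q_i$ odd and $q_i$ prime to $5$. Let $\Pi$ be the product of $q_1q_2$, the odd parts of all moduli $P$, and the odd parts of the denominators of all the $\rho_j$, $u_a$ and $\nu$. It is prime to $5$. Finally put
\[
g_t=2^V\Pi^8\,\bar g_t,\qquad
k_1=\frac{g_{t_1+1}\,\nu_\sA}{1-\delta_1},\qquad
k_2=\frac{g_{t_2+1}\,\nu_\sZ}{1-\delta_2}.
\]
Then $\ord g_t=V$ and $g_t\equiv a(t)\pmod5$. Since $\ord(1-\delta_i)=\ord\delta_i$, we also have
\begin{equation}\label{ordk}
\ord(\delta_1k_1)=V-2,\qquad\ord(\delta_2k_2)=V-1,\qquad\ord k_i>V.
\end{equation}

Call $g$ \emph{admissible} if it is one of the numbers $g_t,k_1,k_2$, multiplied by at most $N$ copies of $\kappa$ and at most three factors $\nu$. For every admissible $g$ and every test,
\begin{equation}\label{adm}
g\in P\ZZ,\qquad gs\in4\ZZ,\qquad g\kappa\nu\in2\ZZ .
\end{equation}
At odd primes this holds because at most seven copies of $\Pi$ are used up. At the prime $2$ it follows from the choice of $V$, since $\ord\nu\ge-\alpha-2$ and $P<2^\alpha$. Every admissible number is less than $M=2\max(2^{V+1}\Pi^8,k_1,k_2)$.

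\medskip
\noindent(IV) {\bf The initial states.}
For each test, the number $y^*=1-s-\kappa\nu$ lies in $(0,s)$. Choose a dyadic rational $y_0\in(0,s)$ with
\[
|y_0-y^*|<\frac{1}{100\cdot 2^nM}.
\]
Let $c$ be a power of $16$ which is a multiple of the denominators of $s/8$, of all the $y_0$, and of the heights of the latches. Then $c\equiv1\pmod5$ and $1/c<s/2$. A test starts at the hidden point over
\[
\Bigl(\frac14+\frac1{cP}+\frac{\zeta_1}5,\ \ y_0-\frac bP+\frac{\zeta_2}5\Bigr).
\]
A latch starts at the hidden point over $(x,2^{-h})$. Let $\Phi_0$ be the composition of the switches in these states.

\medskip
\noindent(V) {\bf The output.}
Realize each switch by \eqref{realize}, with $Q=5cP$ for a test and $Q=c$ for a latch, and factor $Q$ into primes. Realize $U^c$ and $T^{g_0}$ by \eqref{doubling}, using the binary expansion of $g_0$. Output the resulting sequence of sphere maps, ordered so that its return map satisfies
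\[
\sigma_F=T^{g_0}U^c\,\Phi_0 .
\]

\medskip
Only $g_0$, $k_1$, $k_2$ and the listed parameters have to be computed. They have polynomially many bits, and the prime factors of each $Q$ are polynomially bounded. Hence $B_1$ runs in polynomial time. The output is a cycle: take $(S_0,A_0)=(S,C)$, and let the points $a_i$ be the successive images of the corner $0$. The conditions on $F$ follow from the properties of \eqref{realize}.

\subsection{How the switches behave}
The \emph{time} $t$ of a test is the number of letters $U^c$ it has read. Its vector $\zeta$ is updated modulo $5$ by $\sh^g$ when it reads $T^g$, and by $\sv$ when it reads $U^c$. The test is \emph{on} if $t\equiv b\pmod P$ and $\zeta_2=0$. Otherwise it is \emph{off}.

\begin{lem}\label{test}
Suppose that a test reads letters $U^c$, together with at most $2^n$ letters $T^g$ with admissible exponents. Then its state stays hidden, with height as in {\rm(T1)} or {\rm(T2)}. On reading $U^c$ it writes $U^c$. On reading $T^g$ it writes $T^{\kappa\nu g}$ if it is on, and $T^{\kappa g}$ if it is off.
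\end{lem}

\begin{proof}
We show by induction that the state is the hidden point over
\[
\Bigl(\frac14+\frac1{cP}+\frac{\zeta_1}5+\varepsilon,\ \ y_0+\frac{t-b}P+\frac{\zeta_2}5\Bigr),
\]
where $\varepsilon\in\frac1c\ZZ$ changes by at most $2^{-n}/100$ with each letter $T^g$. In particular $|\varepsilon|\le\frac1{100}$.

The letter $U^c$ adds $1/P+\zeta_1/5$ to the second coordinate, modulo $1$, and (U1) applies.

Now consider $T^g$. By \eqref{adm}, $P$ divides $g$, and $gy^*=g-gs-g\kappa\nu$ is an even integer. So the first coordinate changes modulo $1$ by $g\zeta_2/5+g(y_0-y^*)$. The last term lies in $\frac1c\ZZ$ and is at most $2^{-n}/100$ in absolute value.

If the test is off, then $(t-b)/P+\zeta_2/5$ is not an integer, because $P$ is prime to $5$. The height is then at least $1/(5P)-s>s$. So the state stays hidden and (T1) applies.

If the test is on, the height is $y_0<s$. The number $\frac14+\zeta_1/5$ is at distance at least $\frac1{20}$ from $\ZZ$, so the first coordinate stays at least $\frac{3}{100}$ away from $\ZZ$. Hence (T2) applies with $2j=gy^*$, and the state stays hidden. The test writes the exponent $g-gs-gy^*=\kappa\nu g$.
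\end{proof}

A latch at its initial height $2^{-h}$ lies in the lower cylinder. On reading $T^g$ it writes $T^{\kappa g}$, by (T3), and its state moves horizontally by $g2^{-h}$. So the state is unchanged if $\ord g>h$. If $\ord g=h$, the latch \emph{flips}: its state passes to the other sheet, over the same point of $S$. A hidden latch copies $U^c$ and keeps its state, since $cx\in\ZZ$.

\subsection{Proof of Proposition \ref{B1}}
We feed the words $T^{g_0}U^c$, $T^{g_1}U^c,\dots$ to $\Phi_0$. All exponents that reach a test will be admissible, and there will be at most $2^n$ of them.

\medskip
\noindent{\bf Ordinary steps.}
Suppose that all tests are at time $t\le t_2$, that $\sZ$ and $\sA$ are off, and that the latches are in their initial states. Let $\Phi_t$ be the composition of the switches in these states. One carry test and one program test are on. By \eqref{step}, when $T^{g_t}$ is read, the last six switches receive the exponents
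\[
g_{t+1}\kappa^{-6},\ g_{t+1}\kappa^{-5},\ \dots,\ g_{t+1}\kappa^{-1}.
\]
We call their valuations $V+6\alpha,\dots,V+\alpha$ the \emph{ordinary} ones. The ordinary valuation exceeds $h$ by $1$ for $\sK$, and by $2$ for $\sR,\sR',\sK'$. So no latch flips, and
\begin{equation}\label{ordinary}
\Phi_t\,T^{g_t}U^c=T^{g_{t+1}}U^c\,\Phi_{t+1}.
\end{equation}

The exponent received by $\sA$ is congruent to $a(t+1)$ modulo $5$. So at time $t_1$ its vector is $(1,0)J(a(1))\cdots J(a(t_1))$. By Lemma \ref{program}, $\sA$ is on at time $t_1$ exactly when $\cQ$ is false. Thus the ordinary steps last until time $t_1$ if $\cQ$ is false, and until time $t_2$ if $\cQ$ is true.

\medskip
\noindent{\bf The ending when $\cQ$ is false.}
We feed three more letters to $\Phi_{t_1}$.

First comes $T^{g_{t_1}}$. The test $\sA$ is on, and $\ord\nu_\sA=-2$. So $\sR$, $\sR'$ and $\sK'$ flip and become visible. The exponent written at the end is $g_{t_1+1}\nu_\sA=(1-\delta_1)k_1$.

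Next comes $U^c$. It passes unchanged through the tests and through $\sK$. By (U2), $\sR$ writes $U^{c/4}$ and keeps its state. By (U3), $\sR'$ copies this letter and moves to $(1/c,\,y'+\frac14)$. By (U2), $\sK'$ writes $U^0$ and keeps its state.

Last comes $T^{k_1}$. The tests are at time $t_1+1<t_2$, so they act as in an ordinary step. Since $\ord k_1>V$, the valuations at $\sK$, $\sR$ and $\sR'$ are larger than the ordinary ones, and these latches keep their states. By (T4), $\sR'$ multiplies the exponent by $\frac12-2y'$ instead of $\kappa$. Hence $\sK'$ receives the integer $\delta_1k_1/\kappa$. By \eqref{ordk} its valuation is $V+\alpha-2$, so $\sK'$ flips back to the hidden sheet. It writes $T^{\delta_1k_1}$.

Altogether
\begin{equation}\label{end1}
\Phi_{t_1}\,T^{g_{t_1}}U^cT^{k_1}=T^{(1-\delta_1)k_1}\,U^0\,T^{\delta_1k_1}\,\Phi'=T^{k_1}\Phi',
\end{equation}
where $\Phi'$ is the composition of the switches in their final states. Only $\sR$ and $\sR'$ are visible, and $\Phi'$ satisfies the hypotheses of Lemma \ref{fixed}.

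\medskip
\noindent{\bf The ending when $\cQ$ is true.}
We feed three more letters to $\Phi_{t_2}$.

First comes $T^{g_{t_2}}$. The test $\sZ$ is on, and $\ord\nu_\sZ=-1$. So $\sK$ flips and the other latches do not. The exponent written at the end is $(1-\delta_2)k_2$.

Next comes $U^c$. It passes through the tests that precede $\sK$. By (U2), $\sK$ writes $U^0$, so the later switches are unaffected.

Last comes $T^{k_2}$. The test $\sA$ is still at time $t_2$, and the other tests are at time $2^n-1$. The only test that is on is a program test, so the exponent is multiplied in total by $\delta_2$. By \eqref{ordk}, the valuations at the last six switches are again one less than the ordinary ones. So $\sK$ flips back, and the other latches keep their states.

Altogether
\begin{equation}\label{end2}
\Phi_{t_2}\,T^{g_{t_2}}U^cT^{k_2}=T^{k_2}\Phi',
\end{equation}
and now all the final states are hidden.

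\medskip
\noindent{\bf Conclusion.}
Let $i=1$ if $\cQ$ is false and $i=2$ if it is true. Put
\[
X=T^{g_0}U^c\,T^{g_1}U^c\cdots T^{g_{t_i}}U^c\,T^{k_i}.
\]
Since $\sigma_F=T^{g_0}U^c\Phi_0$, the identities \eqref{ordinary}, \eqref{end1} and \eqref{end2} give
\[
\sigma_FX=X\Phi'.
\]

If $\cQ$ is false, then $\Phi'$ has a fixed point by Lemma \ref{fixed}. So does $\sigma_F$, and $F$ is unobstructed.

If $\cQ$ is true, then by (U1) the map $\Phi'$ commutes with $U^j$ for all sufficiently divisible $j>0$. A fixed point of $\Phi'$ would be unique by Thurston's theorem, and hence fixed by $U^j$. This is impossible, so $F$ is obstructed.

It remains to locate the obstruction. It is a single curve, because there are only four marked points. A suitable power of the Dehn twist about this curve lifts to $\delta$ times that power, where $\delta\ge1$ is the eigenvalue. By Lemma \ref{horo}, $\sigma_F$ maps each horoball at the corresponding cusp into itself. The same is true at the cusp $X(0)$. If these two cusps were different, $\sigma_F$ would fix the point where two such horoballs are tangent. So the obstruction is the curve corresponding to $X(0)$.

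Write $X(0)=p/q$ in lowest terms. Each factor $T^{g_t}U^c$ at least doubles the largest entry of a nonnegative vector, so $\max(p,q)\ge2^{t_2}\ge2^{8^m}$. The intersection numbers of the obstruction with the vertical and horizontal curves are $2p$ and $2q$. \qed

\section{Algorithm $B_2$: assembling a single map}\label{sec-glue}

We put the spheres of a cycle into the holes of a topological polynomial. The curves separating them will have many parallel preimages, and this prevents any obstruction from crossing them.

\subsection{Construction of the algorithm $B_2$}
Let $d_i$ be the local degree of $\pi_i$ at $a_{i+1}$, so that $\prod d_i\ge2$. Let $d=\max d_i$. Take the least odd $q\ge7$ with $q>d$, and put $E=2ldq$.

Let $p$ be a Thurston map of $\hat\CC$ for which $\infty$ is a totally ramified fixed point, and whose other critical points $o_i$, $i\in\ZZ/l\ZZ$, have local degree $E$ and satisfy $p(o_{i+1})=o_i$. To obtain it, take as monodromy a chain of $l$ cycles of length $E$ on $l(E-1)+1$ letters, with consecutive cycles sharing one letter. Then identify the covering sphere with $\hat\CC$ appropriately. By the Berstein--Levy theorem, $p$ has no obstruction.

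Choose small closed disks $O_i$ around $o_i$ and $B_i\subset S_i$ around $a_i$. Let $B'_{i+1}$ be the component of $\pi_i^{-1}(B_i)$ containing $a_{i+1}$. After isotopies rel marked points, we may assume that $O_{i+1}$ is a component of $p^{-1}(O_i)$, and that $B_{i+1}$ lies in the interior of $B'_{i+1}$.

Let $O$ be the closure of $\hat\CC-\bigcup O_i$, and let $D_i$ be the closure of $S_i-B_i$. Glue each $D_i$ into the $i$-th hole of $O$, along a curve $\gamma_i$. This gives a sphere $\Sigma$ with marked set
\[
Z=\{\infty\}\cup\bigcup_i\,(A_i-\{a_i\}).
\]
Let $D_i^*$ be the closure of $\Sigma-D_i$. We define $f:\Sigma\to\Sigma$ in pieces.
\begin{itemize}
\item[(I)] On $p^{-1}(O)$ put $f=p$. Map each component of $p^{-1}(O_i)$ other than $O_{i+1}$ homeomorphically onto $D_i$.
\item[(II)] On $\pi_i^{-1}(D_i)\subset D_{i+1}$ put $f=\pi_i$. Map each component of $\pi_i^{-1}(B_i)$ other than $B'_{i+1}$ onto $D_i^*$ by a power map that sends the preimage of $a_i$ to $\infty$.
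\item[(III)] Divide the annulus between $\partial B_{i+1}$ and $\partial B'_{i+1}$ by parallel curves
\[
\gamma_{i+1}=\beta_1,\ \beta_2,\ \dots,\ \beta_q=\partial B'_{i+1}.
\]
Map $\beta_1,\dots,\beta_{q-1}$ to $\gamma_i$ with degree $E$. The curve $\beta_q$ is already mapped to $\gamma_i$ with degree $d_i$. Map the $q-1$ annuli between these curves alternately onto $D_i$ and $D_i^*$, starting with $D_i$.
\end{itemize}

In (III) we use the model $z\mapsto(z-1)^{j+j'}/z^j$. Over a large disk, it maps an annulus onto that disk with boundary degrees $j$ and $j'$, and with exactly two critical values. For the annuli mapped onto $D_i^*$, we place these values at $\infty$ and at a marked point of $D_{i+1}$. For the annuli mapped onto $D_i$, we place them in $A_i-\{a_i\}$ so that every point of that set is used. This is possible because there are at least three such annuli and at most six such points.

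The result is a branched covering whose set of critical values is $Z$, and $f(Z)\subset Z$. So $P_f=Z$. By Remark \ref{PL}, a PL model of $f$ can be computed in polynomial time. Since $F(A_0)=\{a_0\}$, every point of $A_i-\{a_i\}$ is eventually sent by the cycle to some $a_j$. At the first such step $f$ sends it to $\infty$. Hence every critical point of $f$ lands on the fixed critical point $\infty$.

\subsection{Proof of Proposition \ref{B2}}
Let $\Gamma=\{\gamma_i\}$, and let $I(\delta)$ be the geometric intersection number of a curve $\delta$ with $\Gamma$. Suppose that $\Lambda$ is an obstruction of $f$, and let $(v_\delta)_{\delta\in\Lambda}$ be a nonnegative eigenvector with eigenvalue $\lambda\ge1$.

\medskip
\noindent{\bf The obstruction does not cross $\Gamma$.}
Put $\delta\in\Lambda$ in minimal position with $\Gamma$, and let $\beta$ be a component of $f^{-1}(\delta)$. It meets $f^{-1}(\Gamma)$ in $I(\delta)\deg(f|_\beta)$ points. Since $f^{-1}(\Gamma)$ contains $q$ disjoint copies of each curve of $\Gamma$, we get
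\[
q\,I(\beta)\le I(\delta)\deg(f|_\beta).
\]
The curves $\partial B'_{i+1}$ form a copy of $\Gamma$, and each is mapped with degree at most $d$. So $\sum_\beta I(\beta)\le d\,I(\delta)$. Combining the two inequalities gives
\[
\sum_\beta\frac{I(\beta)^2}{\deg(f|_\beta)}\le\frac dq\,I(\delta)^2 .
\]
Multiply by $v_\delta$ and sum over $\delta$ to obtain
\[
\lambda\sum_\delta v_\delta I(\delta)^2\le\frac dq\sum_\delta v_\delta I(\delta)^2 .
\]
As $d<q$, we have $I(\delta)=0$ whenever $v_\delta>0$. We replace $\Lambda$ by the support of $v$. It is still an obstruction, and it is now disjoint from $\Gamma$.

\medskip
\noindent{\bf The obstruction comes from $F$.}
Split $\Lambda$ into three parts: the curves homotopic to curves of $\Gamma$, the other curves in $O$, and the other curves in $\bigcup D_i$.

Apart from $\beta_1,\dots,\beta_q$, every component of $f^{-1}(\gamma_i)$ is inessential. Indeed, the disks in (I) and (II) contain at most one marked point. An annulus of (III) mapped onto $D_j^*$, $j\ne i$, has at most one critical value in $D_i$. So the preimage of $D_i$ in that annulus consists of unmarked disks.

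An essential curve lying in an annulus of (III) is homotopic to a curve of $\Gamma$. So every essential preimage of a curve of $\Lambda$ that is not homotopic to a curve of $\Gamma$ is a preimage under $p$ or under some $\pi_i$. The transition matrix is therefore block triangular with respect to the three parts, and one diagonal block has spectral radius at least $1$.

It is not the first block, because
\[
\prod_i\Bigl(\frac1{d_i}+\frac{q-1}E\Bigr)\le\frac12\Bigl(1+\frac1{2l}\Bigr)^l<1 .
\]
It is not the second, which is a transition matrix of $p$. So it is the third. This block is cyclic, and its entries are those of the maps $\pi_i$. Since $|A_0|=4$, it involves at most one curve in $D_0$. Its spectral radius is not zero, so there is such a curve $\delta$. The $l$-th power of the spectral radius is the diagonal entry at $\delta$ of the $l$-th power of the block. This entry is at most the eigenvalue of $\delta$ for $F$. Hence $\delta$ is an obstruction of $F$.

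\medskip
\noindent{\bf The converse.}
Let $\delta\subset D_0$ be an obstruction of $F$. For $0\le i<l$, let $\Lambda_i\subset D_i$ consist of one curve from each class of essential preimages of $\delta$ under $\pi_0\circ\dots\circ\pi_{i-1}$. Preimages of inessential curves are inessential. So the product of the transition matrices of the $\pi_i$ around the cycle equals the eigenvalue of $\delta$ for $F$. Thus $\bigcup\Lambda_i$ is an obstruction of $f$. \qed

\section{Concluding remarks}

Theorem \ref{long} limits every method that produces an obstruction explicitly, such as the search in \cite{BBY}. Even when the obstruction is recorded by its normal coordinates in binary, the output can need $2^{|f|^\epsilon}$ bits. Theorem \ref{main} shows that no more compact certificate can be checked efficiently, unless $\mathrm{NP}=\PSPACE$.

This paper proves lower bounds only. In our examples both the degree and the number of postcritical points grow. In particular, the results do not bear on the conjecture of Bartholdi and Dudko \cite{BD} about polynomial-time algorithms within a fixed mapping class biset. The large degree in \S\ref{sec-glue} suggests the following question.

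\medskip
\noindent
{\bf Problem: Bounded degree.} {\sl Is Rationality $\PSPACE$-hard for maps of some fixed degree?}

\appendix
\section{A program for a quantified formula}

We prove Lemma \ref{program}. Work in the simple group $\mathcal G=\mathrm{PSL}_2(\FF_5)\cong A_5$, in which every element is a commutator.

\medskip
\noindent{\bf A long product.}
Let $u$ be an assignment of the first $j$ variables of $\cQ$, and let $\xi\in\mathcal G$. We define a word $W_u(\xi)$ of length $8^{m-j}$ over $\mathcal G$. Its product will be $\xi$ if the remaining formula is true, and $1$ otherwise. For $j=m$ this prescribes the single letter. For $j<m$ the word consists of eight blocks of equal length. A block written as a group element consists of that element followed by identity letters.

If the next quantifier is $\forall$, write $\xi=\phi\chi\phi^{-1}\chi^{-1}$ and use the blocks
\[
W_{u0}(\phi),\ W_{u1}(\chi),\ W_{u0}(\phi^{-1}),\ W_{u1}(\chi^{-1}),\ 1,\ 1,\ 1,\ 1.
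\]
If it is $\exists$, write $\xi^{-1}=\phi\chi\phi^{-1}\chi^{-1}$ and use the blocks
\[
\xi\phi,\ W_{u0}(\phi^{-1}),\ \chi,\ W_{u1}(\chi^{-1}),\ \phi^{-1},\ W_{u0}(\phi),\ \chi^{-1},\ W_{u1}(\chi).
\]
In both cases the product is as required. Let $\omega(r)$, $0\le r<8^m$, be the letters of $W_\emptyset(\sv)$. Their product is $\sv$ if $\cQ$ is true, and $1$ if it is false.

\medskip
\noindent{\bf Computing one letter.}
The letter $\omega(r)$ is determined by a finite-state pass over the octal digits of $r$, together with one evaluation of the $3$-CNF. So it is computed by circuits of fan-in two and logarithmic depth. The digits of $r$ can in turn be computed in logarithmic depth from the residues of $r$ modulo the first $3m$ primes other than $5$ \cite{BCH}. All these circuits can be constructed in polynomial time.

Barrington's theorem \cite{Bar} converts such a circuit, in polynomial time, into a product of polynomially many elements of $A_5$, each depending on one input bit. The product equals a prescribed $5$-cycle when the circuit accepts and $1$ otherwise. The $5$-cycles generate $A_5$. Applying the theorem to the conditions $\omega(r)=\xi$, for all $\xi$, we write $\omega(r)$ as a product of polynomially many factors. Each factor is either constant, or equals a fixed element when $r\equiv b\pmod p$ and $1$ otherwise, where $p$ is one of our primes.

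\medskip
\noindent{\bf Passing to the letters $J(a)$.}
We have $J(2)J(1)^{-1}=\sh$, so the elements $J(a)$ with $a\ne0$ generate $\mathcal G$. The lengths of the positive words in them that represent $1$ have greatest common divisor $1$, since $\mathcal G$ has no nontrivial cyclic quotient. Hence every element of $\mathcal G$ is a product of exactly $j$ such letters, for every sufficiently large $j$.

A conditional factor $\sh$ is obtained from a letter that is either $J(2)$ or $J(1)$, followed by the constant $J(1)^{-1}$. Every element of $\mathcal G$ is a product of boundedly many conjugates of $\sh$. Therefore
\[
\omega(r)=J(a_0(r))\cdots J(a_{B-1}(r)),
\]
where $B$ is polynomially bounded and each $a_j(r)\in\FF_5^*$ depends only on $r$ modulo one of our primes. By padding we may assume that $B$ is prime to $5$.

Put $t_1=8^mB$, and set $a(rB+j+1)=a_j(r)$ for all $r\in\ZZ$ and $0\le j<B$. Once $t\bmod B$ is fixed, the pair $(a(t),a(t+1))$ depends only on $t$ modulo $Bpp'$, for two of our primes $p$ and $p'$. This gives the partition and properties (1) and (2). Property (3) holds because $\sv$ takes $(1,0)$ to $(1,1)$. \qed

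\begin{thebibliography}{BLMW}

\bibitem[Bn]{Baroni} F. Baroni, \emph{Uniformly polynomial-time classification of surface homeomorphisms}, preprint, 2024.

\bibitem[Br]{Bar} D. A. Barrington, \emph{Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$}, J. Comput. System Sci. 38 (1989), 150--164.

\bibitem[BD]{BD} L. Bartholdi and D. Dudko, \emph{Algorithmic aspects of branched coverings II/V. Sphere bisets and decidability of Thurston equivalence}, arXiv:1603.04059.

\bibitem[BN]{BN} L. Bartholdi and V. Nekrashevych, \emph{Thurston equivalence of topological polynomials}, Acta Math. 197 (2006), 1--51.

\bibitem[BCH]{BCH} P. Beame, S. Cook and H. J. Hoover, \emph{Log depth circuits for division and related problems}, SIAM J. Comput. 15 (1986), 994--1003.

\bibitem[BLMW]{BLMW} J. Belk, J. Lanier, D. Margalit and R. Winarski, \emph{Recognizing topological polynomials by lifting trees}, arXiv:1906.07680.

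\bibitem[BW]{BW} M. Bell and R. Webb, \emph{Polynomial-time algorithms for the curve graph}, preprint, 2016.

\bibitem[BHI]{BHI} M. Bonk, M. Hlushchanka and A. Iseli, \emph{Eliminating Thurston obstructions and controlling dynamics on curves}, arXiv:2105.06938.

\bibitem[BBY]{BBY} S. Bonnot, M. Braverman and M. Yampolsky, \emph{Thurston equivalence to a rational map is decidable}, Mosc. Math. J. 12 (2012), 747--763.

\bibitem[CF]{CF} J.-Y. Cai and M. Furst, \emph{PSPACE survives constant-width bottlenecks}, Internat. J. Found. Comput. Sci. 2 (1991), 67--76.

\bibitem[CFPP]{CFPP} J. Cannon, W. Floyd, W. Parry and K. Pilgrim, \emph{Nearly Euclidean Thurston maps}, Conform. Geom. Dyn. 16 (2012), 209--255.

\bibitem[CPT]{CPT} G. Cui, W. Peng and Tan Lei, \emph{Renormalizations and wandering Jordan curves of rational maps}, arXiv:1403.5024.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. 171 (1993), 263--297.

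\bibitem[FPP]{FPP} W. Floyd, W. Parry and K. Pilgrim, \emph{Rationality is decidable for nearly Euclidean Thurston maps}, arXiv:1812.01066.

\bibitem[H]{Hub} J. H. Hubbard, \emph{Teichm\"uller theory and applications to geometry, topology, and dynamics}, vol. 2, Matrix Editions, 2016.

\bibitem[L]{Levy} S. Levy, \emph{Critically finite rational maps}, Ph.D. thesis, Princeton University, 1985.

\bibitem[McM]{McM} C. McMullen, \emph{Complex dynamics and renormalization}, Princeton University Press, 1994.

\bibitem[PT]{PT} K. Pilgrim and Tan Lei, \emph{Combining rational maps and controlling obstructions}, Ergodic Theory Dynam. Systems 18 (1998), 221--245.

\bibitem[RSY]{RSY} K. Rafi, N. Selinger and M. Yampolsky, \emph{Centralizers in mapping class group and decidability of Thurston equivalence}, arXiv:1902.02645.

\bibitem[SY]{SY} N. Selinger and M. Yampolsky, \emph{Constructive geometrization of Thurston maps and decidability of Thurston equivalence}, arXiv:1310.1492.

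\bibitem[SM]{SM} L. Stockmeyer and A. Meyer, \emph{Word problems requiring exponential time}, Proc. 5th ACM Symposium on Theory of Computing (1973), 1--9.

\bibitem[T]{Tut} W. T. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. (3) 13 (1963), 743--767.

\end{thebibliography}

\end{document}
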